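# Flux Insertion, Angular Momentum Deficiency and Quantization of the Hall Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting electrons in finitely many Landau levels of the plane, with exponentially decaying interactions, in a translation invariant state with a gap for neutral excitations. We prove that inserting a bounded number $q$ of flux quanta produces a vector in the original Hilbert space. Its charge and, for an isotropic fluid, its angular momentum are therefore integers. We compute both: the first gives the filling factor and the second gives the Hall viscosity. It follows that the Hall viscosity is quantized, with a denominator bounded in terms of the gap, the range of the interaction and the number of levels. Nothing is assumed about ground state degeneracy, anyons or entanglement.

## 1. Introduction

An incompressible quantum Hall fluid has two nondissipative transport coefficients, and both are adiabatic curvatures. The Hall conductance is the response to flux. The Hall viscosity, introduced by Avron, Seiler and Zograf [2], is the response to shear.

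For the conductance there is a developed index theory. Avron, Seiler and Simon [1] identified it, for independent electrons, with the charge deficiency: the number of particles lost when one flux quantum is inserted. Their construction does not cover interactions, for which one expects fractions. Quantization with interactions was proved by Hastings and Michalakis [15]. Later work obtains integers for invertible states [7,17], and fractions when one assumes a finite degeneracy [3] or finitely many anyon types [4]. Closest to the present paper is [6], where $q$ flux insertions are shown to have an integer index for the Laughlin state on a thin cylinder.

Less is known about the viscosity. Read [21] found, for trial wave functions, that it is one quarter of the density times the shift of Wen and Zee [23]. Haldane [13] connected it with the spin of the composite of $p$ electrons and $q$ flux quanta that underlies the order parameter of [11,20]. Read and Rezayi [22] argued that it is constant within a rotation invariant phase, and noted that its relation to the shift lacked a general derivation. To our knowledge, neither the quantization of the viscosity nor the existence of the composite has been derived from a spectral gap.

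We derive both. Theorem 5.1 says that for some bounded $q$, the state with $q$ extra flux quanta lies in the Hilbert space of the original state. It therefore has an integer charge deficiency $p$ and, in the isotropic case, an integer angular momentum deficiency $\ell$. Theorem 6.2 says that the filling factor $\nu$ and the Hall viscosity $\eta$ are
$$\nu=\frac pq,\qquad 8\pi\eta=p-\frac{2\ell}{q}.$$

The proof uses a special feature of Landau levels: the projected density generates area preserving maps [9,12]. With the filtering of Hastings and Wen [16], these maps can be corrected so that they fix the ground state exactly and still move observables geometrically. A flux is created by a string and detected by a loop. We use the corrected maps to squeeze both until they cross in a region of bounded size, however large the flux. Such a region can distinguish only boundedly many fluxes.

Counting states at a crossing is an idea of Bravyi, Poulin and Terhal [8]. Their bound was recently extended to gapped lattice systems [10] using entropy estimates from [18]. The argument here needs no entropy estimate.

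## 2. Incompressible Fluids

We first fix the setting and define the viscosity. Planck's constant $\hbar$ and the magnetic length are $1$.

The guiding center coordinates satisfy $[X,Y]=i$ and act irreducibly on a space $\mathcal F$. Let $b=(X+iY)/\sqrt2$, and call the eigenvectors $e_0,e_1,\dots$ of $b^*b$ *orbitals*. For $x\in\mathbb R^2$ put
$$W_x=e^{i(x_2X-x_1Y)},\qquad \varphi_x=W_xe_0,\qquad T_f=\frac1{2\pi}\int f(x)\,|\varphi_x\rangle\langle\varphi_x|\,dx. \tag{2.1}$$
Then $T_1=1$. For a polynomial of degree at most two, $T_f$ is the symmetrically ordered $f(X,Y)$ plus a constant. For polynomially bounded $f$, the operator $T_f$ acts continuously on Schwartz vectors, with bounds linear in a weighted supremum norm of $f$.

We use two kinds of projections. The first, $\Pi(a)$, projects on the orbitals with $k<a^2/2$ and is associated with the disc $E=\{|x|\le a\}$. The second, $P_E$, is the spectral projection of $T_{1_E}$ for $[\frac12,1]$, where $E$ is any measurable set. Both satisfy
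$$\|P\varphi_x\|\le Ce^{-c\,\mathrm{dist}(x,E)^2},\qquad \|(1-P)\varphi_x\|\le Ce^{-c\,\mathrm{dist}(x,E^c)^2}. \tag{2.2}$$
For $\Pi(a)$ this is the tail bound for the Poisson law. For $P_E$ it follows from $P_E\le 2T_{1_E}$ and $1-P_E\le2T_{1_{E^c}}$.

The one particle space is $\mathcal F\otimes\mathbb C^d$, where $\mathbb C^d$ labels Landau levels, spins or layers. Rotations are generated by $J=b^*b+s$, where $s$ is a Hermitian matrix with integer spectrum. On the $j$-th Landau level $s=-j$.

Let $\mathcal A$ be the CAR algebra of this space, and $\mathcal A(P)$ the subalgebra belonging to the range of $P$. Gauge invariant elements are called *neutral*. A partial isometry $V$ defines a unital completely positive map $\alpha_V$, which replaces each $a^\#(f)$ by $a^\#(Vf)$ in normal ordered monomials. It is an endomorphism if $V$ is an isometry, and a conditional expectation if $V$ is a projection. We write $A_x=\alpha_{W_x}A$, and $d\Gamma$ for second quantization.

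For even or odd $A$, let $c_A(x)$ be the largest norm of its graded commutators with the $2d$ operators $a^\#(\varphi_x\otimes\sigma)$, where $\sigma$ runs over an orthonormal basis of $\mathbb C^d$. Thus
$$c_A(x)\le2\|A\|\,\|P\varphi_x\|\qquad\text{for }A\in\mathcal A(P). \tag{2.3}$$
Let $\mathcal L$ be the set of even or odd elements for which all the norms
$$\|A\|_m=\|A\|+\sup_x(1+|x|)^mc_A(x)$$
are finite.

**Hypothesis (2.1).**

*(a) The Hamiltonian is $H=\int h_x\,dx$, where $h$ is neutral and self-adjoint, $\|h\|\le1$, and $c_h(x)\le2e^{1-|x|/\xi}$. It generates a dynamics $\tau_t$ on the even elements of $\mathcal A$.*

*(b) The state $\omega$ is invariant under $\tau_t$, gauge transformations and translations. In its GNS representation $(\mathcal H,\Omega)$ the generator of $\tau_t$, also denoted $H$, satisfies $H\Omega=0$, and $H\ge\Delta>0$ on the neutral vectors orthogonal to $\Omega$.*

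*The fluid is called isotropic if $h$ and $\omega$ are also rotation invariant.*

After a choice of energy unit, (a) covers any pair potential that is integrable against some $e^{\lambda|x|}$, $\lambda>0$, projected to finitely many Landau levels. An exponentially screened Coulomb potential is an example. Unless indicated otherwise, constants depend only on $d$, $\xi$ and $\Delta$.

The locality estimates we need are collected in the next statement and proved in Appendix A. They are uniform on bounded subsets of $\mathcal L$.

**Proposition (2.2).**

*(a) Let $V$ be an isometry or a projection on $\mathcal F$, and let $A$ be even or odd. If $c_A$ is integrable, or $V-1$ has finite rank, then*
$$\|\alpha_VA-A\|\le C\int c_A(x)\,\|(V-1)\varphi_x\|\,dx. \tag{2.4}$$

*(b) For $B\in\mathcal L$ there is a rapidly decreasing function $\gamma$ such that, for all even $A$,*
$$\|[A,B_x]\|\le(\gamma*c_A)(x). \tag{2.5}$$
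*If also $A\in\mathcal L$, each $\|[A_x,B]\|_m$ decreases rapidly in $x$.*

*(c) For even $A\in\mathcal L$, $\|\tau_tA\|_m$ grows at most polynomially in $t$.*

*(d) For neutral $B\in\mathcal L$ there is a neutral $B^+\in\mathcal L$ with $B^+\Omega=(B-\omega(B))\Omega$ and $(B^+)^*\Omega=0$. For some $m$, integrable families of neutral elements $A^x\in\mathcal L$ satisfy*
$$\mathrm{Var}_\omega\Big(\int (A^x)_x\,dx\Big)\le C\int\|A^x\|_m^2\,dx. \tag{2.6}$$

The density is $\rho=d\Gamma(|e_0\rangle\langle e_0|)/2\pi$, so that $\rho[f]\equiv\int f(x)\rho_x\,dx=d\Gamma(T_f)$. For polynomially bounded $f$, part (b) defines a derivation of $\mathcal L$,
$$\delta_fA=i\int f(x)\,[\rho_x,A]\,dx .$$
If $f$ is a real polynomial of degree at most two, $\delta_f$ is the derivative of $\alpha_{\exp itT_f}$ at $t=0$, as one sees by cutting off $f$.

The one particle density matrix of $\omega$ commutes with all $W_x$. It therefore equals $1\otimes\mu$ for a $d\times d$ matrix $\mu$. The *filling factor* is $\nu=\mathrm{Tr}\,\mu$, and the particle density is $\nu/2\pi$.

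The two pure shears of the guiding centers are generated by $Q_1=(x_1^2-x_2^2)/2$ and $Q_2=x_1x_2$. The corresponding stress densities are $t_j=\delta_{Q_j}h$.

**Definition (2.3).** *With $H^{-2}$ set to zero on $\Omega$, the adiabatic curvature per unit area and the Hall viscosity are*
$$\kappa=-2\,\mathrm{Im}\int\langle t_1\Omega,H^{-2}(t_2)_x\Omega\rangle\,dx,\qquad \eta=\frac\kappa4+\frac{\mathrm{Tr}\,\mu(1-2s)}{8\pi}. \tag{2.7}$$

This is Kubo's formula, with the usual splitting into a guiding center part and a Landau orbit part [13,22]. A filled lowest level has $\eta=1/8\pi$, as in [2]. Convergence of the integral is shown in the next section.

## 3. Area Preserving Flows

This section constructs unitaries that fix $\Omega$ and push a given observable out of a cone.

Choose a real Schwartz function $w$ with integral $1$ and Fourier transform supported in $(-\Delta,\Delta)$. Put $v(t)=\int_t^\infty w$ for $t>0$, and $v(t)=-\int_{-\infty}^tw$ for $t<0$. For neutral $A\in\mathcal L$ define
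$$\bar A=\int w(t)\,\tau_tA\,dt,\qquad \mathcal IA=\int v(t)\,\tau_tA\,dt .$$
Both lie in $\mathcal L$. The gap and an integration by parts give
$$\bar A\Omega=\omega(A)\Omega,\qquad A-\bar A=\mathcal I\big(i[A,H]\big). \tag{3.1}$$
Also $(\mathcal IA)\Omega=iH^{-1}A\Omega$, up to a multiple of $\Omega$.

**Proposition (3.1).** *For real $f\in C_c^\infty$,*
$$\rho[f]=\bar\rho[f]+\int(k^x_f)_x\,dx,\qquad k_f^x=\mathcal I\,\delta_{f^x}h, \tag{3.2}$$
*where $f^x(y)=f(x+y)-f(x)-y\cdot\nabla f(x)$. For a quadratic form $Q$ put $k_Q=\mathcal I\delta_Qh$. Then, for $A\in\mathcal L$,*
$$\omega(\delta_QA)=\int\omega\big(i[(k_Q)_x,A]\big)\,dx,\qquad \kappa=-\omega(\delta_{Q_2}k_{Q_1}). \tag{3.3}$$

*Proof.* By (3.1), $\rho[f]-\bar\rho[f]=\mathcal I\int(\delta_{f(x+\cdot)}h)_x\,dx$. The constant Taylor term gives nothing, because $h$ is neutral. The linear term gives $\int(\partial_1f\,\partial_2-\partial_2f\,\partial_1)h_x\,dx=0$. This proves (3.2).

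Since $\Omega$ is an eigenvector of $\bar\rho[f]$, we have $\omega([\bar\rho[f],A])=0$. Take for $f$ cutoffs of $Q$ with uniformly bounded second derivatives. Dominated convergence gives the first identity in (3.3). Finally, the integrand of $\kappa$ equals $\omega(i[k_{Q_1},(k_{Q_2})_x])$, which is integrable by (2.5). ∎

The correction in (3.2) depends only on the *second* derivatives of $f$. If $|\nabla^2f(x)|\le C(r+|x|)^{-2}$ with $r\ge1$, then $\|k^x_f\|_m\le C_m(r+|x|)^{-2}$, and (2.6) gives
$$\mathrm{Var}_\omega\,\rho[f]\le C/r^2. \tag{3.4}$$

**Proposition (3.2).** *The state $\omega$ is pure.*

*Proof.* Let $N$ generate the gauge transformations on $\mathcal H$, with $N\Omega=0$. Take $g\in C_c^\infty$ equal to $1$ near $0$, and let $Z_R$ be $\bar\rho[g(\cdot/R)]$ minus its mean. By (3.2), $Z_RA\Omega=[Z_R,A]\Omega\to NA\Omega$ whenever $A$ involves finitely many orbitals. These vectors form a core for $N$, so $e^{itN}$ lies in the weak closure of $\mathcal A$.

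If $T$ commutes with $\mathcal A$, it follows that $T\Omega$ is neutral. For neutral $B\in\mathcal L$ we have $\langle T\Omega,B^+\Omega\rangle=\langle T(B^+)^*\Omega,\Omega\rangle=0$. Hence $T\Omega$ is a multiple of $\Omega$, and $T$ is a scalar. ∎

For real $f\in C_c^\infty$ set
$$G_f=\exp i\big(\bar\rho[f]-\omega(\rho[f])\big),\qquad\text{so that}\qquad G_f\Omega=\Omega .$$
Let $\Phi_t$ be the flow of the vector field $(-\partial_2f,\partial_1f)$.

**Proposition (3.3).** *There is a rapidly decreasing $\gamma_1$, depending on $f$ only through a bound on $\|\nabla^2f\|_\infty$, such that for even $A$*
$$c_{G_fAG_f^*}\circ\Phi_1\le c_A+\gamma_1*c_A. \tag{3.5}$$

*Proof.* Put $Z=\bar\rho[f]$, $A(t)=e^{itZ}Ae^{-itZ}$ and $y(t)=\Phi_t(y)$. Let $l_t$ be the affine Taylor polynomial of $f$ at $y(t)$. The solution of $\dot u=iT_{l_t}u$ with $u(0)=\varphi_y$ is $\varphi_{y(t)}$ times a phase. For $a(t)=a^*(u(t)\otimes\sigma)$,
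$$\frac d{dt}[A(t),a(t)]=i\big[Z,[A(t),a(t)]\big]+[A(t),B(t)],$$
where, by (3.2),
$$B(t)=-a^*\big(iT_{f-l_t}u(t)\otimes\sigma\big)+i\int[(k^x_f)_x,a(t)]\,dx .$$
The first term of the differential equation preserves norms. The element $B(t)$ is the translate by $y(t)$ of an element of $\mathcal L$ whose norms are bounded in terms of $\|\nabla^2f\|_\infty$. The same holds for annihilation operators. Hence (2.5) gives
$$c_{A(t)}(y(t))\le c_A(y)+\int_0^t(\gamma*c_{A(t')})(y(t'))\,dt' .$$
For $t\le1$ the maps $\Phi_t$ preserve area and are uniformly bi-Lipschitz. So $c_{A(t)}\circ\Phi_t$ obeys the corresponding inequality at fixed $y$, with another rapidly decreasing kernel $\gamma'$. Iteration gives (3.5) with $\gamma_1=\sum_{j\ge1}\gamma'^{*j}/j!$. ∎

The rescaled function $r^2f(x/r)$ has the same bound on its second derivatives for every $r$. Its unitary moves observables by distances of order $r$ but blurs them only by distances of order one. We use this on all dyadic scales.

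**Proposition (3.4).** *There are constants $\Lambda\in\mathbb N$ and $m_0$ with the following property. Let $e$ be one of the four coordinate directions, and let $r=2^I$. There is a unitary $G=G_{f_0}\cdots G_{f_{I-1}}$, with*
$$|f_i|\le C4^i,\qquad \mathrm{supp}\,f_i\subset\{|x|_\infty\le\Lambda2^i,\ x\cdot e\ge2^i/4\}, \tag{3.6}$$
*such that for all even $A$ with $\|A\|\le1$:*

*(a) If $y\cdot e\le0$ or $|y|_\infty\ge\Lambda r$, then $c_{GAG^*}(y)\le c_A(y)+C_m(1+|y|)^{-m}$ for every $m$.*

*(b) If $c_A\le r^{-m_0}$ on $\{|x|_\infty\le2\Lambda r,\ x\cdot e\ge r\}$, then*
$$c_{GAG^*}(y)\le C(1+|y|)^{-3}\qquad\text{for } |y|_\infty\le\Lambda r,\quad y\cdot e\ge|y|_\infty/6 .$$

*The constants are independent of $r$ and $A$.*

*Proof.* Take $e=(0,1)$. Let $\chi$ and $\zeta$ be smooth with values in $[0,1]$. We require that $\chi$ be supported in $(-1,1)$ and equal $1$ on $[-\frac34,\frac34]$, and that $\zeta$ vanish below $\frac14$ and equal $1$ above $\frac12$. Put
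$$u(t)=t\chi(t/\Lambda),\qquad f(x)=-(\log4)\,u(x_1)u(x_2)\zeta(x_2),\qquad f_i(x)=4^if(x/2^i).$$
Then (3.6) holds. Since $\bar\rho\in\mathcal L$,
$$c_{G_{f_i}}(y)\le C_m16^i\big(1+\mathrm{dist}(y,\mathrm{supp}\,f_i)\big)^{-m}. \tag{3.7}$$
In case (a) this distance is at least $c(2^i+|y|)$. Summing over $i$ proves (a).

For (b), let $\Psi=\Phi_1^{-1}$ be the inverse flow of $f$. It preserves the square $|x|_\infty\le\Lambda$ and fixes its exterior. Since $\|u'\|_\infty$ does not depend on $\Lambda$, the map $\Psi$ changes $x_2$ by at most a factor $\beta\ge4$ independent of $\Lambda$. Fix $\Lambda\ge40\beta$, and let
$$\mathcal Z=\{|x|_\infty\le\tfrac23\Lambda,\ x_2\ge1\}\cup\{|x|_\infty\le\tfrac65\Lambda,\ x_2\ge4\beta\}.$$
Every point of $\Psi(\mathcal Z)$ has second coordinate at least $4$. This is clear if initially $x_2\ge4\beta$. Otherwise the trajectory stays where the flow is linear, and $\Psi(x)=(x_1/4,4x_2)$. Consequently the unit neighborhood of $\Psi(\mathcal Z)$ lies in $2\mathcal Z$.

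Let $A^{(I)}=A$ and $A^{(i)}=G_{f_i}A^{(i+1)}G_{f_i}^*$. Let $a_i$ be the supremum of $c_{A^{(i)}}$ on $2^i\mathcal Z$. Proposition 3.3 gives
$$a_i\le C_0\,a_{i+1}+C_m2^{-im},\qquad C_0=1+\|\gamma_1\|_1 .$$
Choose $m_0\ge3$ with $2^{m_0}\ge2C_0$. By assumption $a_I\le2^{-Im_0}$. Summing a geometric series gives $a_i\le C2^{-im_0}$ for all $i\le I$.

Now take $y$ as in (b). We may assume $|y|_\infty>\frac35\Lambda$. Choose $0\le j\le I$ with $\frac35\Lambda2^j<|y|_\infty\le\frac65\Lambda2^j$. Then $y\in2^j\mathcal Z$, so $c_{A^{(j)}}(y)\le C|y|^{-3}$. The supports of the remaining $f_i$, $i<j$, are at distance at least $c|y|$ from $y$, and (3.7) bounds their effect. ∎

## 4. Flux Tubes and Strings

Within a Landau level, the isometric part of the flux insertion operator $PUP$ of [1] is the shift of orbitals. We take this as the definition of flux insertion.

**Definition (4.1).** *Let $Ue_k=e_{k+1}$. The state with $n\ge0$ flux quanta at the origin is $\omega_n=\omega\circ\alpha_{U^{*n}}$.*

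Thus the first $n$ orbitals are empty, and $\omega_n\circ\alpha_{U^n}=\omega$. The GNS space of $\omega_n$ is the Fock space of those orbitals tensored with $\mathcal H$. Their field operators act as $a^\#\otimes(-1)^N$, and $\alpha_{U^n}A$ acts as $1\otimes A$. By Proposition 3.2 this representation is irreducible, so $\omega_n$ is pure.

Far from the origin, $U$ is a small radial translation combined with a smaller shear. For $|x|\ge1$ put $\varepsilon=1/|x|$ and $\theta=\arg x$. Let $X',Y'$ be the components of $(X,Y)$ along the radial and angular directions at $x$, and set
$$D'=\tfrac12(X'Y'+Y'X'),\qquad V_x=e^{in\varepsilon Y'}e^{-in\varepsilon^2D'} .$$

**Lemma (4.2).** *For Schwartz vectors $u$,*
$$\big\|\big(e^{in\theta}W_x^*U^nW_xV_x-1\big)u\big\|\le C_n\varepsilon^3\,|u|, \tag{4.1}$$
*where $|u|$ is a Schwartz seminorm.*

*Proof.* By rotation we may take $\theta=0$. Since $U=b^*(bb^*)^{-1/2}$,
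$$W_x^*UW_x=\big(1+\varepsilon(X-iY)\big)(1+t)^{-1/2},\qquad t=2\varepsilon X+\varepsilon^2(X^2+Y^2+1).$$
Let $g(t)=1-t/2+3t^2/8$. For all real $t\ge-1$ we have $|1-(1+t)^{1/2}g(t)|\le C|t|^3$. As $U$ is an isometry, replacing $(1+t)^{-1/2}$ by $g(t)$ costs at most $C\|t^3u\|$. Multiplying out gives, on Schwartz vectors,
$$W_x^*UW_x=1-i\varepsilon Y+\varepsilon^2\big(iD'-\tfrac12Y^2\big)+O(\varepsilon^3).$$
The coefficients preserve the Schwartz space, so such expansions of isometries can be multiplied. The $n$-th power agrees with $V_x^*$ to second order. ∎

Write $\delta_{Y'}$ and $\delta_{D'}$ for the derivations belonging to $Y'$ and $D'$.

**Proposition (4.3).** *Uniformly for neutral $A$ in bounded subsets of $\mathcal L$,*
$$\omega_n(A_x)=\omega(A)-n\varepsilon^2\,\omega(\delta_{D'}A)+O(\varepsilon^3), \tag{4.2}$$
$$\big\|A_x-\alpha_{U^n}\big((A+n\varepsilon\,\delta_{Y'}A)_x\big)\big\|=O(\varepsilon^2). \tag{4.3}$$

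*Proof.* Phases act trivially on neutral elements. So (2.4) and (4.1) give $A_x=\alpha_{U^n}((\alpha_{V_x}A)_x)+O(\varepsilon^3)$ in norm. Expanding $\alpha_{V_x}$ to first order gives (4.3). For (4.2) apply $\omega_n$, remove the factor $e^{in\varepsilon Y'}$ by translation invariance, and expand the remaining factor. ∎

Next we create the flux with an operator supported in a corridor. For this, and throughout Section 5, we move the flux tube to
$$z=(0,-R),\qquad R=2\Lambda r,\qquad r=2^I .$$
The shift $U$, the states $\omega_n$ and the orbitals are translated accordingly. For $R_1\ge R$ and $0<t\le\frac1{10}$ let
$$E_t=\big\{|x_1|\le t(r+|x_2|/\Lambda),\ x_2\ge-(1+t)R\big\}\cup\{|x|\ge R_1/t\}.$$
This set contains the upward ray from $z$ and a disc of radius $c_tR$ about $z$. If $x\in E_t$ and $y\notin E_{2t}$, then $|x-y|\ge c_t(r+|x|+|y|)$.

Let $U_K$ permute the first $K$ orbitals cyclically and fix the others. Let $\Gamma_K\in\mathcal A$ be a neutral unitary implementing it, and put $\psi_n=\Gamma_K^n\Omega$. Then
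$$\langle\psi_n,O\psi_n\rangle=\omega_n(O)\quad\text{if $O$ involves only orbitals } n\le k<K. \tag{4.4}$$

**Proposition (4.4).** *Given $n,r,R_1$, for all large $K$ there is an even $S_n\in\mathcal L\cap\mathcal A(P_{E_{1/20}})$ with*
$$\|S_n\|\le1,\qquad\|S_n\Omega-\psi_n\|\le C_n/r .$$
*The constant is independent of $R_1$ and $K$. There is also such an element $\tilde S_n$ for the set obtained by rotating $E_{1/20}$ through $\pi$ about $z$.*

*Proof.* Choose the branch of $\arg(x-z)$ cut along the upward ray. Multiply it by a cutoff which vanishes on $E_{1/80}$ and equals $1$ off $E_{1/40}$. The result $\vartheta\in C_c^\infty$ can be chosen with $|\nabla^j\vartheta|\le C(r+|x|)^{-j}$ for $j\le3$. Put
$$S=\Gamma_K^n\exp in\big(\rho[\vartheta]-\omega(\rho[\vartheta])\big).$$
By (3.4), $\|S\Omega-\psi_n\|\le Cn/r$. Moreover $c_S(x)=\|(U_K^ne^{inT_\vartheta}-1)\varphi_x\|$.

Let $x\notin E_{1/40}$, and define $\varepsilon,Y',D'$ from $x-z$. Then $\varepsilon\le C/(r+|x|)$. Taylor's formula gives, on Schwartz vectors,
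$$W_x^*T_\vartheta W_x=\vartheta(x)+\varepsilon Y'-\varepsilon^2D'+O\big((r+|x|)^{-3}\big).$$
Expand the exponential to second order and use Lemma 4.2. This gives
$$\|(U^ne^{inT_\vartheta}-1)\varphi_x\|\le C_n(r+|x|)^{-3}.$$
The complement of $E_{1/40}$ is bounded, and $U_K\to U$ strongly. So $c_S$ obeys a bound of the same form there once $K$ is large.

Take $S_n=\alpha_PS$ with $P=P_{E_{1/20}}$. By (2.2) and (2.4),
$$\|S_n-S\|\le C_n\int(r+|x|)^{-3}dx\le C_n'/r .$$
Also $c_{S_n}(x)\le c_S(x)+2\|(1-P)\varphi_x\|$, so $S_n\in\mathcal L$. The construction of $\tilde S_n$ is the same. ∎

## 5. Comparing Sectors

We now show that flux insertion has finite order.

**Theorem (5.1).** *There is $q_0=q_0(d,\xi,\Delta)$ such that, under Hypothesis 2.1, $\omega_q$ is given by a unit vector in $\mathcal H$ for some $1\le q\le q_0$.*

*Proof.* Suppose $\omega_n$ and $\omega_{n'}$ are equivalent, with $n>n'$. Composing with $\alpha_{U^{n'}}$ shows that $\omega_{n-n'}$ is given by a density matrix on $\mathcal H$. Being pure, it is given by a vector. It therefore suffices to bound $M$ under the assumption that $\omega_0,\dots,\omega_{M-1}$ are pairwise inequivalent.

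We take $r$ large, depending on $M$, and in particular $R^2/2\ge M$. The constants $C$ in (5.3)–(5.5) will not depend on $M$.

*Step 1: observables that detect the flux.* Put $z_{kn}=e^{2\pi ikn/M}$ for $0\le k,n<M$. In the direct sum of the $M$ representations, the operator $\bigoplus_nz_{kn}1$ lies in the center of the weak closure of $\mathcal A$. By Kaplansky's theorem it is a strong limit of contractions in $\mathcal A$.

Average these contractions over parity, and over conjugation by the Majorana monomials of the first $R^2/2$ orbitals. The limit is unchanged, and the averages are even and do not involve those orbitals. After a norm approximation we obtain even contractions $O_k$, involving only finitely many orbitals, all of index at least $R^2/2$, such that
$$|\omega_n(O_k)-z_{kn}|\le\tfrac1{10}. \tag{5.1}$$

*Step 2: the flows.* Let $G$ be the unitary of Proposition 3.4 for the direction $(0,1)$ and a dyadic scale $r'$. Take $r'$ much larger than $R$ and than the radius of every orbital in the $O_k$. Put $R_1=10\Lambda r'$, and then take $K$ large enough for (4.4) and Proposition 4.4. Let $G'$ be the product of the two unitaries of Proposition 3.4 for the directions $(\pm1,0)$ at scale $r$. Define
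$$O_k'=GO_kG^*,\qquad S_n'=G'S_nG'^*.$$

Both $G$ and $G'$ nearly fix $\psi_n$. Indeed, the set carrying $\tilde S_n$ lies in $\{x_2\le-0.9R\}\cup\{|x|\ge10R_1\}$. Its distance from the support of any $f_i$ used here is at least $c(R+2^i)$. By (2.2), (2.3) and (2.5),
$$\|[G_{f_i},\tilde S_n]\|\le C_m16^i(R+2^i)^{-m}.$$
Summing over $i$ and using $G\Omega=G'\Omega=\Omega$, we get $\|G\psi_n-\psi_n\|+\|G'\psi_n-\psi_n\|\le C_n/r$. Thus, for large $r$, (4.4) and (5.1) give
$$|\omega(S_n'^*O_k'S_n')-z_{kn}|\le\tfrac15. \tag{5.2}$$

*Step 3: the new supports.* Consider the nested sets
$$\begin{aligned}
\mathcal V_-&=\{|x_1|\le|x_2|/6,\ x_2\ge-\tfrac54R\}\cup\{|x|\ge2R_1\},\\
\mathcal V&=\{|x_1|\le|x_2|/5,\ x_2\ge-\tfrac32R\}\cup\{|x|\ge R_1\},\\
\mathcal V_+&=\{|x_1|\le|x_2|/4,\ x_2\ge-\tfrac74R\}\cup\{|x|\ge R_1/2\}.
\end{aligned}$$
We claim that
$$c_{O_k'}(x)\le C(1+|x|)^{-3}\quad\text{on }\mathcal V_+, \tag{5.3}$$
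$$c_{S_n'}(x)\le C(1+|x|)^{-3}\quad\text{off }\mathcal V_-. \tag{5.4}$$

By the choice of $r'$, $c_{O_k}(x)\le Ce^{-c|x|^2}$ for $|x|\ge r'$. Proposition 3.4(b) then gives (5.3) on the upper cone up to $|x|_\infty=\Lambda r'$, and part (a) gives it for all $|x|_\infty\ge\Lambda r'$. On the lower triangle of $\mathcal V_+$ one has
$$|x-z|^2\le R^2-\tfrac9{64}R|x_2| .$$
Such a point lies at depth at least $c|x|$ in the disc of orbitals omitted by $O_k$. So (2.2), (2.3) and part (a) give (5.3) there too.

Off $E_{1/10}$ we have $c_{S_n}(x)\le Ce^{-c(r+|x|)^2}$, with constants independent of $n$. The two boxes $\{|x|_\infty\le2\Lambda r,\ \pm x_1\ge r\}$ lie off $E_{1/10}$. Hence part (b) applies in one horizontal direction. By part (a), it still applies afterwards in the other, and the second flow does not spoil the first conclusion. This proves (5.4) for $|x|_\infty\le\Lambda r$. The remaining points off $\mathcal V_-$ lie off $E_{1/10}$, and part (a) covers them.

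*Step 4: a crossing of bounded dimension.* Let $P=P_{\mathcal V}$. A point off $\mathcal V_+$ is at distance at least $c|x|$ from $\mathcal V$, and a point of $\mathcal V_-$ is at such a distance from $\mathcal V^c$. Therefore, for all $x$,
$$c_{O_k'}(x)\|P\varphi_x\|+c_{S_n'}(x)\|(1-P)\varphi_x\|\le C(1+|x|)^{-3}. \tag{5.5}$$

Let $\Pi(a)$ be centered at the origin. Let $P_0$ project on the span of the ranges of $\Pi(a)$ and $P\Pi(a)$. It commutes with $P$, and its rank is at most twice that of $\Pi(a)$. Put
$$P_1=(1-P)(1-P_0),\qquad P_2=P(1-P_0),$$
$$O_k''=\alpha_{P_0+P_1}O_k',\qquad S_n''=\alpha_{P_0+P_2}S_n' .$$
By (2.4) and (5.5), both $\|O_k''-O_k'\|$ and $\|S_n''-S_n'\|$ are at most
$$C\int\min\big\{(1+|x|)^{-3},\ \|(1-\Pi(a))\varphi_x\|\big\}\,dx .$$
Fix $a$ so that this is at most $\frac1{10}$. This choice depends only on $d,\xi,\Delta$. So does a bound $D$ on the number of Majorana monomials $\chi_j$ in $\mathcal A(P_0)$. By (5.2),
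$$b_{kn}\equiv\omega(S_n''^*O_k''S_n'')\qquad\text{satisfies}\qquad|b_{kn}-z_{kn}|\le\tfrac12 .$$

*Step 5: counting.* Expand $O_k''=\sum_jo_{kj}\chi_j$ with $o_{kj}\in\mathcal A(P_1)$. Each $o_{kj}$ is the tracial conditional expectation of $O_k''\chi_j^*$, so its norm is at most $1$. It commutes with the even element $S_n''$ and its adjoint. Hence
$$b_{kn}=\sum_j\big\langle o_{kj}^*\Omega,\ S_n''^*\chi_jS_n''\Omega\big\rangle .$$
In each term one vector depends only on $k$, the other only on $n$, and both have norm at most $1$. The matrix $(z_{kn})$ has operator norm $\sqrt M$. It follows that
$$\tfrac12M^2\le\Big|\sum_{k,n}\bar z_{kn}b_{kn}\Big|\le D\,M^{3/2}.$$
Thus $M\le4D^2$, and we may take $q_0=4D^2$. ∎

**Remark (5.2).** The corridor of Proposition 4.4 must be wider for larger $n$, and nothing is known about the size of the $O_k$. Proposition 3.4 removes both dependences.

## 6. Angular Momentum Deficiency and Hall Viscosity

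Theorem 5.1 provides two integers, and this section computes them. The flux tube is again at the origin.

Let $\psi\in\mathcal H$ represent $\omega_q$. In the isotropic case let $L$ generate the rotations on $\mathcal H$, with $L\Omega=0$. Both $N$ and $L$ have integer spectrum. The state $\omega_q$ is gauge invariant. It is rotation invariant when $\omega$ is, because rotations multiply $U$ by a phase. By irreducibility, $\psi$ is an eigenvector of $N$ and of $L$.

**Definition (6.1).** *The charge deficiency $p$ and the angular momentum deficiency $\ell$ are the integers defined by*
$$N\psi=-p\,\psi,\qquad L\psi=-\ell\,\psi .$$

**Theorem (6.2).** *Under Hypothesis 2.1, $q\nu=p$. If the fluid is isotropic, then*
$$8\pi q\,\eta=pq-2\ell. \tag{6.1}$$
*In particular $8\pi\eta$ is a rational number with denominator at most $q_0(d,\xi,\Delta)$.*

The proof approximates $N$ and $L$ by elements of $\mathcal A$. The next lemma says when expectations pass to the limit.

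**Lemma (6.3).** *Let $Z$ be $N$ or $L$. Let $Z_R\in\mathcal A$ be self-adjoint, with $\Omega$ as an eigenvector. Suppose that $[Z_R,A]\to[Z,A]$ whenever $A$ involves finitely many orbitals, and that the variance of $Z_R$ in $\omega_q$ is bounded. If $(\omega_q-\omega)(Z_R)$ converges, its limit is $\langle\psi,Z\psi\rangle$.*

*Proof.* Subtract a constant so that $Z_R\Omega=0$. The vectors $Z_R\psi$ are then bounded, and
$$\langle A\Omega,Z_R\psi\rangle=\langle[Z_R,A]\Omega,\psi\rangle\to\langle A\Omega,Z\psi\rangle .$$
So $Z_R\psi\to Z\psi$ weakly. ∎

*Proof of Theorem 6.2.* Constants in this proof may depend on $q$ and $s$. Put $u=|x|^2/2$ and $F(u)=u\,\chi(u/R^2)$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes beyond $2$. For any function $g(u)$, the operator $T_g$ is diagonal in the orbitals, with eigenvalues
$$\lambda_k(g)=\int_0^\infty g(u)\frac{u^ke^{-u}}{k!}\,du,\qquad \lambda_{k+1}(g)-\lambda_k(g)=\lambda_{k+1}(g'). \tag{6.2}$$
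Define
$$N_R=\rho[F'],\qquad L_R=\rho[F]+d\Gamma\big(T_{F'}\otimes(s-1)\big).$$
As $R\to\infty$ we have $\lambda_k(F)\to k+1$ and $\lambda_k(F')\to1$. So the commutators of $N_R$ and $L_R$ converge to those of $N$ and $L$. We apply Lemma 6.3 to $\bar N_R$ and $\bar L_R$.

The one particle density matrix of $\omega_q$ is that of $\omega$ with the first $q$ orbitals deleted. Hence
$$(\omega_q-\omega)(N_R)\to-q\nu,\qquad(\omega_q-\omega)(L_R)\to-\tfrac12\nu q(q-1)-q\,\mathrm{Tr}\,\mu s. \tag{6.3}$$
Next, (6.2) and $\sum_k|\lambda_k(F'')|\le\int|F''|\,du\le C$ give, in norm,
$$N_R=\alpha_{U^q}(N_R)+O(1),\qquad L_R=\alpha_{U^q}(L_R+qN_R)+O(1). \tag{6.4}$$

*The charge.* By (3.2), $N_R-\bar N_R$ has a density which is $O(R^{-2})$ in $\mathcal L$ on the annulus $R\le|x|\le3R$. Off the annulus it is $O((R+|x|)^{-m})$ for every $m$. Thus $N_R-\bar N_R$ is bounded in norm, and its commutator with a fixed element of $\mathcal L$ tends to zero. By (4.2), $(\omega_q-\omega)(N_R-\bar N_R)\to0$. By (6.4), the variance of $\bar N_R$ in $\omega_q$ is bounded. Lemma 6.3 and (6.3) give $p=q\nu$.

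*The correction to the angular momentum.* The computation leading to (3.2) gives
$$K_R\equiv L_R-\bar L_R=\int(k^x)_x\,dx,\qquad k^x=\mathcal I\big(\delta_{f^x}h+\delta'_{g^x}h\big).$$
Here $\delta'$ is defined like $\delta$, with the matrix $s-1$ inserted in the density. With $F'$ and $F''$ on the right evaluated at $u=|x|^2/2$, the two functions are
$$f^x(y)=\tfrac12F'|y|^2+\tfrac12F''(x\cdot y)^2+O(|y|^3/R),$$
$$g^x(y)=F'\big(|x+y|^2/2\big)=F'+O(|y|/R).$$
The terms proportional to $F'$ combine into the generator of rotations, which annihilates $h$. Therefore, in $\mathcal L$,
$$k^x=F''|x|^2\,k_{(\hat x\cdot y)^2/2}+O(1/R),\qquad \hat x=x/|x|, \tag{6.5}$$
on the annulus. Off the annulus, $k^x=O((R+|x|)^{-m})$ for every $m$. In particular $[K_R,A]\to0$ for fixed $A\in\mathcal L$.

*The variance.* The $k^x$ are bounded in $\mathcal L$, and the annulus has area $O(R^2)$. So (4.3) gives
$$K_R=\alpha_{U^q}(K_R+K_R')+O(1),$$
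where $K_R'$ has a density of size $O(1/R)$ on the annulus. By (2.6), $\mathrm{Var}_\omega K_R'\le C$. Together with (6.4),
$$\bar L_R=\alpha_{U^q}\big(\bar L_R+q\bar N_R-K_R'\big)+O(1).$$
Hence the variance of $\bar L_R$ in $\omega_q$ is bounded.

*The mean.* Insert (6.5) in (4.2). The errors are $O(R^{-3})$ per unit area. By rotation invariance the main term does not depend on $\hat x$, so
$$(\omega_q-\omega)(K_R)=-q\,\omega\big(\delta_{Q_2}k_{y_1^2/2}\big)\int F''(u)\,dx+O(1/R).$$
The integral equals $-2\pi F'(0)=-2\pi$. Write $y_1^2/2=Q_1/2+|y|^2/4$. The second term contributes nothing, since a rotation through $\pi/2$ fixes it and reverses the sign of $Q_2$. By (3.3) the first contributes $-\kappa/2$. Thus
$$(\omega_q-\omega)(K_R)\to-\pi q\kappa. \tag{6.6}$$
Lemma 6.3, (6.3) and (6.6) now give
$$-\ell=-\tfrac12\nu q^2+q\big(\tfrac12\nu-\mathrm{Tr}\,\mu s+\pi\kappa\big)=-\tfrac12pq+4\pi q\eta .$$
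This is (6.1). ∎

**Remarks (6.4).**

1. Counting the emptied orbitals, as in (6.3), gives the correct charge but in general not the correct angular momentum. A flux tube shears the distant fluid by an amount of order $|x|^{-2}$. Over an annulus of any large radius this adds up to the finite term (6.6), which is the guiding center viscosity.

2. For $p\ne0$, (6.1) is Read's formula $\eta=\frac14\mathcal S\cdot\nu/2\pi$ with
$$\mathcal S=q-2\ell/p .$$
This is the natural infinite volume definition of the shift. A droplet of $n$ particles with shift $\mathcal S$ has angular momentum $L(n)=n^2/2\nu-\mathcal Sn/2$. Removing $p$ particles and inserting $q$ flux quanta lowers it by $L(n)-L(n-p)-q(n-p)=p(q-\mathcal S)/2$.

## 7. Consequences and Examples

The bound on $q$ makes the quantized values stable under very weak assumptions.

**Corollary (7.1).** *Fix $d$, $s$, $\xi$ and $\Delta$. The pairs $(\nu,\eta)$ of isotropic fluids satisfying Hypothesis 2.1 form a finite set. They are constant along any path of such fluids on which $h$ is norm continuous and $\omega$ is weak-$*$ continuous.*

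*Proof.* Both $\nu$ and $8\pi\eta$ are bounded, by (2.5) and (3.3), and their denominators are at most $q_0$. Along a path, $h$ is continuous in $\mathcal L$ because $\xi$ is fixed. Duhamel's formula and Proposition 2.2 show that $k_{Q_1}$ and $k_{Q_2}$ are norm continuous and bounded in $\mathcal L$. So $\mu$ is continuous, and so is $\kappa$, by dominated convergence. ∎

A filled $j$-th Landau level has $q=p=1$, $\ell=-j$ and $8\pi\eta=2j+1$. Different filled levels have the same charge deficiency, but by Corollary 7.1 no uniformly gapped isotropic path joins them, even through strongly interacting fluids.

The accepted shifts of the standard fractional states fit (6.1):

| State | $p$ | $q$ | $\ell$ | $\mathcal S$ |
|---|---|---|---|---|
| Laughlin, $\nu=1/3$ | 1 | 3 | 0 | 3 |
| Jain, $\nu=2/5$ | 2 | 5 | 1 | 4 |
| Moore–Read, $\nu=1/2$ | 2 | 4 | 1 | 3 |

The identity $q\nu=p$ does not need isotropy. It excludes a gapped translation invariant fluid at irrational filling. For a fixed interaction, it also forces the gaps to tend to zero along any infinite sequence of distinct fillings, such as the Jain sequence.

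The gap itself is assumed here. Hypothesis 2.1(b) is the infinite volume counterpart of the gap proved on the sphere for the Laughlin Hamiltonian in [19]. Our proof does not cover unscreened Coulomb forces, infinitely many Landau levels or disorder. We have also not proved that $\mathcal S$ equals the shift of a finite system on the sphere.

## Appendix A

Here we prove Proposition 2.2. Parts (c) and (d) are versions of the Lieb–Robinson bound and the clustering theorem; compare [5,14].

*Proof of (a).* For a finite rank self-adjoint $B$, the Leibniz rule and $T_1=1$ give
$$\|[d\Gamma(B),A]\|\le\frac1\pi\sum_\sigma\int c_A(x)\,\|B(\varphi_x\otimes\sigma)\|\,dx. \tag{A.1}$$
Double the one particle space, and put $B_V(f\oplus g)=V^*g\oplus Vf$. Since $B_V^3=B_V$,
$$e^{i\pi B_V/2}(f\oplus0)=(1-V^*V)f\oplus iVf .$$
Apply the corresponding automorphism to $A$, take the vacuum expectation in the first copy, and remove the phase $i$. The result is $\alpha_VA$. For $V=1$ it is $A$.

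The flow generated by $B_1$ mixes the two copies of each mode and does not increase $c_A$. If $V-1$ has finite rank, Duhamel's formula and (A.1), with $B=B_V-B_1$, therefore give (2.4). Here we use $\|(V^*-1)\varphi\|\le\|(V-1)\varphi\|$, which holds for isometries and projections. If $c_A$ is integrable, compress $B_V-B_1$ by $\Pi(a)$ and let $a\to\infty$, using dominated convergence. ∎

*Proof of (b).* Write $B=\sum_{j\ge1}B^{(j)}$, where $B^{(1)}=\alpha_{\Pi(1)}B$ and $B^{(j)}=\alpha_{\Pi(j)}B-\alpha_{\Pi(j-1)}B$. By (2.2) and (2.4), $\|B^{(j)}\|\le C_m\|B\|_{m+2}\,j^{-m}$. The even element $\alpha_{1-\Pi(j)}A$ commutes with $B^{(j)}$. Applying (2.4) again, and translating, gives (2.5) with
$$\gamma(x)=C\sum_j\|B^{(j)}\|\,\|\Pi(j)\varphi_x\| .$$
This function decreases rapidly, and exponentially if $c_B$ does. For the last assertion combine (2.5) with
$$c_{[A_x,B]}(y)\le2\min\big\{\|[A_x,B]\|,\ \|A\|c_B(y)+\|B\|c_A(y-x)\big\}.$$
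∎

*Proof of (c).* First restrict the integral defining $H$ to a bounded set. By the Jacobi identity, the commutator function of $[H,a^\#(\varphi_y\otimes\sigma)]$ decays exponentially away from $y$, uniformly in that set. The differential inequality used for Proposition 3.3, now with $y$ fixed, gives for $t\ge0$
$$c_{\tau_tA}\le c_A+\int_0^t\gamma*c_{\tau_{t'}A}\,dt',$$
with exponentially decaying $\gamma$. Negative times are treated in the same way. For the pieces $A^{(j)}$ defined above we obtain, with some $\lambda,v>0$,
$$c_{\tau_tA^{(j)}}(y)\le\|A^{(j)}\|\min\big\{2,\ Ce^{v|t|+\lambda(j-|y|)}\big\}.$$
Thus $\|\tau_tA^{(j)}\|_m\le C_m(j+|t|)^m\|A^{(j)}\|$, and we sum over $j$. These bounds, Duhamel's formula and (2.5) show that the restricted dynamics converge in norm as the set increases to the plane. The bounds pass to the limit. ∎

*Proof of (d).* Choose $g$ such that $\int g(t)e^{iEt}dt$ is smooth in $E$, vanishes for $E\le0$, and equals $(1+E)^{-2}$ for $E\ge\Delta$. Then $g$ is bounded and rapidly decreasing. By (b) and (c),
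$$B^+=\int g(t)\,\tau_t\big((1+\mathrm{ad}\,H)^2B\big)\,dt$$
lies in $\mathcal L$, and the gap gives its two stated properties. The covariance of $A$ and $B_x$ is therefore $\omega([A^*,(B^+)_x])$. For some $m$ it is bounded by $C\|A\|_m\|B\|_m(1+|x|)^{-3}$. Schur's test gives (2.6). ∎

## References

1. J. E. Avron, R. Seiler and B. Simon, "Charge deficiency, charge transport and comparison of dimensions", Comm. Math. Phys. **159**, 399 (1994).
2. J. E. Avron, R. Seiler and P. G. Zograf, "Viscosity of quantum Hall fluids", Phys. Rev. Lett. **75**, 697 (1995).
3. S. Bachmann, A. Bols, W. De Roeck and M. Fraas, "Rational indices for quantum ground state sectors", J. Math. Phys. **62**, 011901 (2021).
4. S. Bachmann, M. Corbelli, M. Fraas and Y. Ogata, "Tensor category describing anyons in the quantum Hall effect and quantization of conductance", Rev. Math. Phys.
5. S. Bachmann and G. De Nittis, "Lieb–Robinson bounds in the continuum via localized frames", arXiv:2406.15670.
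6. S. Bachmann, S. Schraven, J. Shapiro and S. Warzel, "Fractional Hall conductance of Laughlin states from a topological index", arXiv:2608.27767.
7. S. Bachmann, J. Shapiro and C. Tauber, "The index of a pair of pure states and the interacting integer quantum Hall effect" (2025).
8. S. Bravyi, D. Poulin and B. Terhal, "Tradeoffs for reliable quantum information storage in 2D systems", Phys. Rev. Lett. **104**, 050503 (2010).
9. A. Cappelli, C. A. Trugenberger and G. R. Zemba, "Infinite symmetry in the quantum Hall effect", Nucl. Phys. B **396**, 465 (1993).
10. C. Cheng and C. Li, "Fundamental limits on quantum information storage in two-dimensional gapped systems", arXiv:2612.44978.
11. S. M. Girvin and A. H. MacDonald, "Off-diagonal long-range order, oblique confinement, and the fractional quantum Hall effect", Phys. Rev. Lett. **58**, 1252 (1987).
12. S. M. Girvin, A. H. MacDonald and P. M. Platzman, "Magneto-roton theory of collective excitations in the fractional quantum Hall effect", Phys. Rev. B **33**, 2481 (1986).
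13. F. D. M. Haldane, "'Hall viscosity' and intrinsic metric of incompressible fractional Hall fluids", arXiv:0906.1854.
14. M. B. Hastings and T. Koma, "Spectral gap and exponential decay of correlations", Comm. Math. Phys. **265**, 781 (2006).
15. M. B. Hastings and S. Michalakis, "Quantization of Hall conductance for interacting electrons on a torus", Comm. Math. Phys. **334**, 433 (2015).
16. M. B. Hastings and X.-G. Wen, "Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance", Phys. Rev. B **72**, 045141 (2005).
17. A. Kapustin and N. Sopenko, "Hall conductance and the statistics of flux insertions in gapped interacting lattice systems", J. Math. Phys. **61**, 101901 (2020).
18. OpenAI, "A two-dimensional area law from a global spectral gap", preprint, github.com/openai/math (2026).
19. OpenAI, "A Fock-space inequality and the Laughlin spectral gap", preprint, github.com/openai/math (2026).
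20. N. Read, "Order parameter and Ginzburg–Landau theory for the fractional quantum Hall effect", Phys. Rev. Lett. **62**, 86 (1989).
21. N. Read, "Non-Abelian adiabatic statistics and Hall viscosity in quantum Hall states and $p_x+ip_y$ paired superfluids", Phys. Rev. B **79**, 045308 (2009).
22. N. Read and E. H. Rezayi, "Hall viscosity, orbital spin, and geometry: paired superfluids and quantum Hall systems", Phys. Rev. B **84**, 085316 (2011).
23. X.-G. Wen and A. Zee, "Shift and spin vector: new topological quantum numbers for the Hall fluids", Phys. Rev. Lett. **69**, 953 (1992).
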